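\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\ev}{ev}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Countable conjugacy classes]
{Countable conjugacy classes and algebraic rigidity of the
mapping class groups of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Countable conjugacy classes}

A {\it complete} group is one with trivial center and no outer
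automorphisms. Dyer and Formanek \cite{DF} showed that $\Aut(F_n)$ is
complete for $n\ge2$. Khramtsov \cite{Kh} and Bridson and Vogtmann
\cite{BV} showed that $\Out(F_n)$, the group of homotopy equivalences of
a finite graph, is complete for $n\ge3$. Algom-Kfir and Bestvina
\cite{AB} introduced the analogous group for a connected locally finite
graph $X$: the group $\Map(X)$ of proper homotopy equivalences of $X$ up
to proper homotopy. The kernel of its action on the ends of $X$ is
denoted by $\PMap(X)$.

For surfaces of infinite type, Bavard, Dowdall and Rafi \cite{BDR} proved
that all isomorphisms of mapping class groups come from homeomorphisms.
The same problem for graphs, that of {\it algebraic rigidity}, has to our
knowledge remained open. Domat, Hoganson and Kwak \cite{DHK} took first
steps towards it, in particular by computing the first integral
cohomology of $\PMap(X)$. Hill, Kopreski, Rechkin, Shaji and Udall
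\cite{HKRSU} proved a combinatorial counterpart, identifying $\Map(X)$
with the automorphism group of a sphere complex.

We solve the problem for all graphs of rank at least three that are of
{\it infinite type}, that is, have infinite rank or infinitely many ends.
Every isomorphism $\Map(X)\to\Map(X')$ is induced by a proper homotopy
equivalence, and so $\Map(X)$ is complete (Theorem \ref{Main}). The bound
on the rank cannot be lowered. In infinite rank the result extends to
subgroups of finite index, to $\PMap(X)$ and to the compactly supported
group (Theorem \ref{InfRank}).

Our method is that of Tolstykh \cite{To}. An automorphism of a relatively
free group with few conjugates commutes with many permutations of a basis,
and is therefore given by a single group word. This describes a
characteristic subgroup. In our setting the word is a conjugation, but it
may vary from one part of the graph to another. The same test, countability
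of the conjugacy class, is used for surfaces in \cite{BDR}. To analyse the
resulting subgroup we borrow from \cite{BV} the plan of realizing signed
permutations on graphs and then recovering the Nielsen automorphisms.

All graphs $X,X'$ below are connected, locally finite, of infinite type
and of rank at least two. Primes always refer to the second graph. By
\cite{ADMQ} (see also \cite[\S2]{AB}) we may assume that $X$ is a tree
with one loop attached at each leaf. Let $I$ be the set of leaves and $E$
the set of ends. Then $\Omega=I\cup E$ is a compact, metrizable, totally
disconnected space. An end is {\it free} if it is not a limit of points of
$I$. Let $E^\circ$ be the set of free ends, and $R\subseteq E^\circ$ the
set of ends that are isolated in $\Omega$.

The loops give a basis $(x_i:i\in I)$ of $F=\pi_1(X)$. We add a free
generator for each free end:
$$
F^+=F*\str{z_e:e\in E^\circ}.
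$$
For a clopen $C\subseteq\Omega$, let $F^+_C$ be generated by the $x_i$ and
$z_e$ with indices in $C$. A {\it block} is a finite connected subgraph
$K$ such that every component of $X\setminus K$ is unbounded and has
either no loops or infinitely many. The loops and ends of such a component
form a clopen set $C$, a {\it piece} of $K$, and $F^+_C$ is a {\it factor}
of $K$. Blocks exhaust $X$.

We call an isomorphism $\alpha:F^+\to F'^+$ {\it proper} if it maps $F$
onto $F'$, maps the set of $F$-conjugates of the $z_e$ onto the
corresponding set for $X'$, and satisfies, together with its inverse, the
following condition: for every block $K'$ there is a block $K$ each of
whose factors is mapped into an $F'$-conjugate of a factor of $K'$. The
injectivity part of the next lemma is essentially in \cite[\S3]{AB}.

\begin{Lem}\label{Dict}
Proper homotopy classes of proper homotopy equivalences $X\to X'$
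correspond bijectively, and compatibly with composition, to proper
isomorphisms $F^+\to F'^+$ modulo conjugation by $F'$.
\end{Lem}

\begin{proof}
Fix a lift of the tree of $X$ to the universal cover $\widetilde X$. For
$a\in F$ identify $az_ea^{-1}$ with the end $ae$ of $\widetilde X$. We call
these elements {\it end marks}. A {\it mark} is an end mark or a
nontrivial element of $F$. The components of the complement of the
preimage of a block $K$ will be called $K$-{\it branches}. They correspond
to the $F$-conjugates of the factors of $K$. The subgroup of a branch is
generated by the marks of that branch, namely the elements stabilizing it
and the end marks lying in it. Every branch has a mark, and no mark
belongs to two $K$-branches.

A proper homotopy equivalence preserves free ends. Hence a lift of it
determines a map on marks, which extends to an isomorphism
$\alpha:F^+\to F'^+$. By properness the lift has the following property:
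\begin{itemize}
\item[$(*)$] for every $K'$ there is a $K$ such that each $K$-branch is
mapped into a $K'$-branch, to which the $\alpha$-images of its marks
belong.
\end{itemize}
So $\alpha$ is proper. Up to conjugation by $F'$ it depends only on the
proper homotopy class. Two $\alpha$-equivariant maps with $(*)$ are joined
by the geodesic homotopy. This descends to a proper homotopy, since
branches are convex.

Conversely, let $\alpha$ be proper. Choose exhaustions by blocks $K_n$ and
$K'_n$ such that $\alpha$ takes the marks of each $K_n$-branch into one
$K'_n$-branch. These assignments of branches respect inclusions as $n$
varies. For a vertex $v$ of $\widetilde X$, take the largest $n$ such that
$v$ lies in a $K_n$-branch, and send $v$ to a vertex of the assigned
$K'_n$-branch (anywhere, if there is no such $n$). Do this equivariantly
and send edges to geodesics. The resulting map has $(*)$, so it descends
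to a proper map. Do the same for $\alpha^{-1}$. By the previous paragraph
both composites are properly homotopic to the identity.
\end{proof}

Thus $\Map(X)$ is the group of proper automorphisms of $F^+$ modulo
conjugations by $F$. The preimage of a subgroup $H\le\Map(X)$ will be
written $\widehat H$. We shall use the following proper automorphisms;
generators that are not mentioned are fixed.
\begin{itemize}
\item The permutations of the generators given by homeomorphisms of
$\Omega$ preserving $I$. These include the group $\FSym(R)$ of finitary
permutations of $R$.
\item The {\it flips} $\iota_i:x_i\mapsto x_i^{-1}$ and the Nielsen
automorphisms $\rho_{ij}:x_i\mapsto x_ix_j$. They generate the group $\cA$
of automorphisms of $F$ that move finitely many $x_i$.
\item The {\it pushes} $P(C,j)$, for $C$ clopen and $j\in I\setminus C$,
which conjugate $F^+_C$ by $x_j$.
\end{itemize}

Let $S_0$ consist of the classes of proper automorphisms that act on each
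factor of some block $K$ as a conjugation by an element of $F$. After
enlarging $K$, the conjugators lie in $\pi_1(K)$ and $\pi_1(K)$ is mapped
into itself. Killing the factors shows that it is mapped onto itself. So
$S_0$ is generated by $\cA$ and the pushes, and it is the group
$\PMap_c(X)$ of compactly supported classes. Put
$$
S=S_0\rtimes\FSym(R).
$$
Both $S_0$ and $S$ are countable, and by the definition of properness
both are normal in $\Map(X)$.

We shall twice use the following fact: {\it a subgroup of a free product,
all of whose elements are conjugate into factors, is conjugate into a
single factor}. Indeed, each nontrivial element fixes just one vertex of
the Bass--Serre tree, and the product of two elements with different fixed
vertices fixes none. We also recall that an automorphism of $B*\str y$
preserving $B$ sends $y$ to $by^{\pm1}b'$ with $b,b'\in B$.

The next lemma is our form of the argument of \cite[Proposition 1.2]{To}.

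\begin{Lem}\label{Word}
Let $B*\str{y_i:i\in N}$ be a free group, where $B$ is nonabelian, the
$y_i$ are free generators and $|N|\ge5$. Let $W_N$ be generated by the
flips and the even finitary permutations of the $y_i$, all acting
trivially on $B$. An outer automorphism commuting with $W_N$ has a unique
representative $\gamma$ such that
$$
\gamma(y_i)=y_i^{\eps}\qquad(i\in N)
$$
for some $\eps=\pm1$. This representative preserves $B$.
\end{Lem}

\begin{proof}
Suppose $W_N$ fixes the conjugacy class of a cyclically reduced word. It
then acts on the cyclic shifts of that word through a group of rotations.
The alternating group of $N$ is perfect, so it fixes the word, and no
$y_i$ occurs in the word. Thus the classes fixed by $W_N$ are exactly
those meeting $B$.

It follows that any representative $\gamma$, and its inverse, take $B$ into
conjugates of $B$. As $B$ is malnormal, we may assume that $\gamma(B)=B$.
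For $w\in W_N$ the automorphisms $w$ and $\gamma w\gamma^{-1}$ differ by an
inner one and both fix $B$ pointwise, so they are equal. Therefore
$\gamma$ preserves $B*\str{y_i}$, the fixed subgroup of all the other
flips, and $\gamma(y_i)=by_i^\eps b'$. Commutation with the flip of $y_i$
gives $b'=b^{-1}$. Commutation with permutations shows that $b$ and $\eps$
do not depend on $i$. Now conjugate by $b^{-1}$. Uniqueness is clear.
\end{proof}

\begin{Lem}\label{Inner}
Let $C\subseteq\Omega$ be clopen, with $C\cap I$ infinite and
$|I\setminus C|\ge2$. Suppose $g\in\Map(X)$ commutes with all $\iota_i$,
$\rho_{ij}$ and $P(D,j)$, where $i,j\in C\cap I$ and
$D\subseteq C\cap E^\circ$ is compact and open. Then some representative
of $g$ fixes $F_C^+$ pointwise.
\end{Lem}

\begin{proof}
Apply Lemma \ref{Word} to $F$ with $N=C\cap I$. The resulting
representative $\gamma$ commutes with $\rho_{ij}$, because $\rho_{ij}$
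fixes $B$ pointwise. This excludes $\eps=-1$. Also $\gamma$ commutes with
$P=P(D,j)$, because $P$ fixes $F$ pointwise.

Let $e\in D$ and write $\gamma(z_e)=cz_{f}c^{-1}$ with $c\in F$. Comparing
$\gamma P(z_e)$ with $P\gamma(z_e)$, we get $f\in D$ and $x_jc=cx_j$.
Since $D\ni e$ and $j$ are arbitrary, $f=e$ and $c=1$.
\end{proof}

When $I$ is infinite we can take for $C$ the complements of two disjoint
pairs of loops. We find that {\it the centralizer of $S_0$ in $\Map(X)$ is
trivial}. In the same way, {\it the centralizer of $\cA$ in $\Out(F)$ is
trivial}.

\begin{Prop}\label{Small}
Let $G$ have finite index in $\Map(X)$ or in $\PMap(X)$. An element of $G$
has countably many conjugates in $G$ if and only if it lies in $S$.
\end{Prop}

\begin{proof}
Sufficiency holds because $S$ is countable and normal. For necessity we
may assume that $G$ is $\Map(X)$ or $\PMap(X)$. By \cite[\S4]{AB} these
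groups are Polish. Moreover, every neighborhood of the identity contains,
for some block $K$, all elements of $G$ supported in a component of
$X\setminus K$. If $g$ has countably many conjugates, its centralizer is
closed and of countable index, hence open by Baire's theorem. Choose a
corresponding block $K$ with at least two loops.

By Lemma \ref{Inner}, $g$ acts as a conjugation on the factor of every
piece that has loops. Let $C$ be a piece without loops. We claim that $g$
moves only finitely many points of $C$, all of them isolated. This is
trivial for $\PMap(X)$. Otherwise $g$ commutes with all homeomorphisms of
$C$. If $g$ moved a nonisolated point, there would be an infinite clopen
$D\subseteq C$ with $gD\cap D=\varnothing$. Such a $D$ contains two
isolated points or a clopen Cantor set. So it has a nontrivial
homeomorphism, which cannot commute with $g$. Finally, if $C$ has three or
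more isolated points, then $g$ commutes with their transpositions and
fixes them all. This proves the claim.

After multiplication by an element of $\FSym(R)$, a representative of $g$
therefore conjugates each $z_e$, $e\in C$, by some $c_e\in F$. Near a free
end a proper homotopy equivalence maps a tree into a tree, so $c_e$ is
locally constant. Passing to a larger block, we see that the product lies
in $S_0$.
\end{proof}

\section{Graphs of infinite rank}

We call a group $H$ {\it full} if $S_0\le H\le S$ and either $H=S_0$ or
$H$ has finite index in $S$. In this section we determine the isomorphisms
between full groups.

\begin{Lem}\label{NC}
Let $I$ be infinite.

{\rm (i)} The normal closure in $S_0$ of a $3$-cycle of loops contains
all Nielsen automorphisms and all pushes.

{\rm (ii)} If $G$ has finite index in $\Map(X)$ or in $\PMap(X)$, then
$G\cap S$ is full.
\end{Lem}

\begin{proof}
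(i) In the quotient all even finitary permutations of $I$ vanish, so all
$\rho_{ij}$ coincide. They are trivial, since $\rho_{ij}$ is a commutator
of $\rho_{ik}^{\pm1}$ and $\rho_{kj}^{\pm1}$. Hence all elements of $\cA$
of determinant $1$ vanish. In treating $P(C,j)$ we may thus remove a loop
from $C$ if necessary, and assume that some $k\in I$ lies outside
$C\cup\{j\}$. The conjugate of $P(C,k)$ by $\rho_{kj}$ is a product of
$P(C,k)$ and $P(C,j)$, so $P(C,j)$ vanishes.

(ii) The full symmetric group of a convergent sequence of distinct loops
lies in $\PMap(X)$ and has no proper subgroup of finite index. So the
normal core of $G$ contains a $3$-cycle and a transposition. The latter
has determinant $-1$, whence $S_0\le G$ by (i).
\end{proof}

For a finite subgroup $Q\le S$, let $d(Q)$ be the dimension of the sum of
the nontrivial irreducible $Q$-submodules of the compactly supported
cohomology $H^1_c(X;\Q)$. This number is invariant under conjugation.

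\begin{Lem}\label{Real}
Let $Q\le S$ be finite. Up to proper homotopy equivalence, $X$ is obtained
from a finite connected graph $\Delta$ by attaching the complementary
components of a block at the leaves of $\Delta$, so that:

{\rm (i)} all other vertices of $\Delta$ {\rm(}the inner ones{\rm)} have
valence at least three;

{\rm (ii)} $Q$ acts by automorphisms of $\Delta$, permutes the attached
components that are rays, and fixes the remaining components pointwise;

{\rm (iii)} an element $t\in Q$ of order three moves at most
$\frac92d(\str t)$ edges of $\Delta$.
\end{Lem}

\begin{proof}
For a large block $K$, the group $Q$ comes from a finite subgroup of
$\Map(X_0)$, where $X_0$ is $K$ with a ray in place of each complementary
component. The Nielsen realization theorem of \cite{AB} says that a compact
subgroup of the mapping class group of a locally finite graph is realized
by simplicial automorphisms of a properly homotopy equivalent graph. Apply
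it to $X_0$. Remove finite hanging trees, truncate the rays equivariantly
and erase vertices of valence two. This gives $\Delta$ with (i) and (ii).

The module $H^1(\Delta,\text{leaves};\Q)$ embeds in $H^1_c(X;\Q)$, and $Q$
acts trivially on the quotient. Its character is that of the module of
oriented edges minus that of the module of inner vertices. So if $t$ moves
$m$ edges and $v$ inner vertices, then $d(\str t)=\frac23(m-v)$. Every edge
at a moved vertex is moved, whence $2m\ge3v$, and (iii) follows.
\end{proof}

In Propositions \ref{Flips}, \ref{Alpha} and \ref{FullRigid}, $X$ has
infinite rank, $I=\{1,2,\dots\}$, and $\Phi:H\to H'$ is an isomorphism of
full groups. For $g\in H$ we write $g^*$ for the outer automorphism of $F'$
induced by $\Phi(g)$. Put $V=H_1(F';\Q)$. Note that $g^*-1$ has finite rank
on $V$. For $N\subseteq I$, let $W_N\le\cA$ be the group of Lemma
\ref{Word} for the $x_i$, $i\in N$.

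\begin{Prop}\label{Flips}
The rank of $X'$ is infinite, and $\Phi$ takes $3$-cycles of loops into
$S_0'$. There are $y_i\in F'$ $(i\in I)$ and, for all finite $N\subseteq I$
with $|N|\ge2$, decompositions
$$
F'=B_N*\str{y_i:i\in N}
$$
with the $y_i$ free generators, such that each $w^*$, $w\in W_N$, has a
representative that fixes $B_N$ pointwise and acts on the $y_i$ as $w$ acts
on the $x_i$. If $N\subseteq M$, then $B_N=B_M*\str{y_i:i\in M\setminus N}$.
\end{Prop}

\begin{proof}
Put $u_i=\Phi(\iota_i)$. Let $n$ be large, and write the image of
$W_{\{1,\dots,n\}}$ as $D\rtimes A_n$, where $D=\str{u_1,\dots,u_n}$.
Realize this group on a graph $\Delta$ as in Lemma \ref{Real}. As $X'$ has
infinite type, some leaf is fixed.

All $3$-cycles of $I$ are conjugate in $H$. By Lemma \ref{Real} (iii), the
number of edges moved by the image of a $3$-cycle is therefore bounded
independently of $n$. So $A_n$, which is generated by $n-2$ of them, moves
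$O(n)$ edges. For large $n$ the only proper subgroups of $A_n$ of index
less than $\binom n2$ are the point stabilizers \cite[Theorem 5.2A]{DM}.
These are perfect, so they reverse no edges. Consequently every cell of
$\Delta$ is either fixed by $A_n$ or has a point stabilizer as its
stabilizer.

Let $\Delta_i$ be the union of the open cells whose stabilizer is that of
the point $i$. Its closure meets the rest of $\Delta$ only in fixed
vertices. Let $k$ be the number of edges of $\Delta_i$ minus the number of
its inner vertices. The valence condition gives $k\ge1$.

\begin{Claim}
$k=1$.
\end{Claim}

Collapse, $A_n$-equivariantly, forests in the $\Delta_i$ that join each
inner vertex to a single fixed vertex. There remain $k$ nontrivial orbits
of edges, and each of these edges joins a fixed vertex to a fixed vertex or
to a leaf. The orbits can now be permuted independently. This yields a
subgroup $A_n^k$ of $S'$ with diagonal $A_n$; the action is faithful because
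each factor acts nontrivially on $H^1_c(X';\Q)$. Since $H'$ is full and
$n$ is large, $A_n^k\le H'$.

Suppose $k\ge2$. Then $H$ contains a group $A_n\times A_n$ whose diagonal
is the group of even permutations of $n$ loops. For this diagonal $d=n-1$.
By Lemma \ref{Real} (iii), both factors act nontrivially on $H^1_c(X;\Q)$.
Pass to complex coefficients, and recall that nontrivial representations
of $A_n$ have dimension at least $n-1$. If some irreducible constituent is
nontrivial on both factors, its restriction to the diagonal has at most one
trivial summand, so $d\ge(n-1)^2-1$. Otherwise $d\ge2(n-1)$. Both are
impossible.

\begin{Claim}
Each $\Delta_i$ is a loop, possibly with a stem, and $u_i$ reverses the
$i$-th of these loops and no other.
\end{Claim}

If $\Delta_i$ has $v$ inner vertices, it has $v+1$ edges, and counting
half-edges gives $2v+2\ge3v+1$. So $\Delta_i$ is a single edge or a loop
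with a stem.

Let $O$ be a $(D\rtimes A_n)$-orbit of cells containing a cell fixed by
$A_n$. Then $O$ is, as an $A_n$-set, a quotient module of $D$. The
submodules of $D$ are $0$, the constants, the words of even length, and $D$.
The first two quotients contain an orbit of size $\binom n2$, which is
excluded. Thus $A_n$ fixes $O$ pointwise. It follows that $D$ preserves
$\bigcup\Delta_i$, and that the normal closure of $A_n$, which contains all
$u_iu_j$, acts trivially on the rest of $\Delta$.

The group $D$ permutes the components $\Delta_i$ as a $2$-group normalized
by $A_n$, hence trivially. Whether $u_i$ reverses an edge of $\Delta_j$
depends only on whether $i=j$. Since $u_1u_2\ne1$, the two answers differ.
So the $\Delta_i$ are not single edges with distinct endpoints, for such
edges can only be reversed all at once. Finally, $u_1$ cannot reverse $n-1$
loops, since $d(\str{u_1})$ does not depend on $n$. The claim is proved.

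\smallskip

In particular $A_n$ fixes all leaves, so $A_n\le S_0'$. Collapse the stems
and take the common vertex of the $n$ loops as base point. We obtain
$F'=B_n*\str{y_1,\dots,y_n}$, with the required action on the $y_i$. Here
$A_n$ acts trivially on $B_n$, and all $u_i$ act on it by one automorphism
$\kappa_n$ with $\kappa_n^2=1$. As $n$ is arbitrary, the rank of $X'$ is
infinite. So $V$ is an irreducible $H'$-module of infinite dimension.

Every element of $H$ commutes with almost all $\iota_i$. Hence the vectors
of $V$ negated by almost all $u_i$ form an $H'$-submodule. Its dimension is
at most the rank of $u_1-1$, so it is zero. The finite-dimensional spaces of
vectors negated by $u_1,\dots,u_n$ decrease with $n$, and therefore vanish
for large $n$. Then $\kappa_n$ acts trivially on the homology of $B_n$.
Such automorphisms of a free group form a torsion-free group, so
$\kappa_n=1$.

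Two decompositions with these properties for the same $n$ differ by an
automorphism of $F'$ to which Lemma \ref{Word} applies. So the tuple
$(y_1,\dots,y_n)$ is unique up to simultaneous conjugation and inversion.
We can therefore choose the tuples so that they extend one another. The
tuple determines the representatives, and $B_n$ is their fixed subgroup,
whence $B_n=B_{n+1}*\str{y_{n+1}}$. Put
$B_N=B_n*\str{y_i:i\le n,\ i\notin N}$ for large $n$.
\end{proof}

\begin{Prop}\label{Alpha}
There are isomorphisms $\alpha:F\to F'$ and
$\widehat\Phi:\widehat H\to\widehat H'$, the latter lifting $\Phi$, such
that $\widehat\Phi(\gamma)\alpha=\alpha\gamma$ on $F$ for all
$\gamma\in\widehat H$.
\end{Prop}

\begin{proof}
Put $Y=\str{y_i:i\in I}$ and $B=\bigcap_NB_N$. Since $\rho_{ij}$ commutes
with $W_N$ when $i,j\notin N$, Lemma \ref{Word} gives a representative
$\theta_{ij}$ of $\rho_{ij}^*$ with $y_k\mapsto y_k^\eps$ for all
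$k\ne i,j$. Here $\eps=1$, as $\theta_{ij}-1$ has finite rank on $V$.
Moreover, $\theta_{ij}$ preserves
$$
\bigcap_{N\not\ni i,j}B_N=B*\str{y_i,y_j}.
$$
Representatives fixing almost all $y_k$ are unique. So we obtain an action
of $\cA$ on $F'$, in which $\rho_{ij}$ acts as $\theta_{ij}$ and the groups
$W_N$ act as in Proposition \ref{Flips}.

Let $B_0$ be the subgroup of elements of $B$ fixed by $\cA$. As
$\theta_{34}$ commutes with $\theta_{12}$, it fixes $\theta_{12}(y_1)$ and
$\theta_{12}(y_2)$. It preserves both factors of
$\str{y_1,y_2}*(B*\str{y_3,y_4})$, so it fixes each $B$-syllable of these
two elements. Conjugating by even permutations, we see that the syllables
lie in $B_0$. Since $\rho_{ij}^{-1}=\iota_j\rho_{ij}\iota_j$, the group
$B_0*Y$ is $\cA$-invariant, and $\cA$ acts on its quotient $Y$. Write
$\bar\theta_{ij}$ for the action of $\rho_{ij}$ on this quotient.

\begin{Claim}
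After inverting all the $y_i$ if necessary,
$\bar\theta_{12}(y_1)=y_1y_2$ and $\bar\theta_{12}(y_2)=y_2$.
\end{Claim}

The $\bar\theta_{ij}$ are nontrivial, because $3$-cycles lie in the normal
closure of $\rho_{12}$. The automorphism $\bar\theta_{32}$ commutes with
$\bar\theta_{12}$, so it fixes the word $\bar\theta_{12}(y_1)$.

Suppose that this word does not involve $y_2$. Then it is $y_1^{\pm1}$, and
$\bar\theta_{12}(y_2)=y_1^ay_2^\delta y_1^b$ with $\delta=\pm1$. The same
commutation, evaluated at $y_2$, gives
$$
y_1^a(y_3^ay_2^\delta y_3^b)^\delta y_1^b=
y_3^a(y_1^ay_2^\delta y_1^b)^\delta y_3^b,
$$
whence $a=b=0$. Then all $\bar\theta_{ij}$ commute. Being commutators of
one another, they are trivial, a contradiction.

So $\bar\theta_{32}$ fixes a nontrivial power of $y_2$, and hence $y_2$.
By symmetry $\bar\theta_{12}$ fixes $y_2$, and
$\bar\theta_{12}(y_1)=y_2^ay_1^\delta y_2^b$. A commutator has determinant
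$1$, so $\delta=1$. Since $\rho_{12}$ commutes with
$\iota_1\rho_{13}\iota_1$, we get
$$
y_3^{-b}y_2^ay_1y_2^by_3^{-a}=y_2^ay_3^{-b}y_1y_3^{-a}y_2^b,
$$
whence $ab=0$. The commutator relation, read in homology, gives
$(a+b)^2=a+b$. Thus $\bar\theta_{12}(y_1)$ is $y_1y_2$ or $y_2y_1$, and
inverting all the $y_i$ interchanges the two cases.

\begin{Claim}
The span $V_Y$ of the $y_i$ in $V$ is $\cA$-invariant.
\end{Claim}

In $V$ we have $\theta_{12}y_1=y_1+y_2+b_1$ and $\theta_{12}y_2=y_2+b_2$,
where $b_1,b_2$ are fixed by $\cA$. As $\theta_{32}$ fixes
$\theta_{12}y_1$, we get $b_2=0$. Now $(\iota_2\rho_{12})^2=1$ gives
$2b_1=0$.

\begin{Claim}
$B=1$.
\end{Claim}

Let $N$ be finite, $|N|\ge5$ and $j\notin N$. Let $g$ be either an element
of $H\cap\FSym(R)$ or a push $P(C,j)$ with $C\cap N=\varnothing$. Then $g$
commutes with $W_N$ and with $\rho_{kj}$ for $k\in N$. Lemma \ref{Word}
gives a representative $\gamma$ of $g^*$ with $y_k\mapsto y_k^\eps$ on $N$.
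The automorphisms $\gamma\theta_{kj}\gamma^{-1}$ and $\theta_{kj}$ differ by
an inner one and fix $y_l$ for $l\in N\setminus\{k\}$, so they are equal.
Thus
\begin{equation}\label{push}
\gamma(y_k)=y_k^\eps,\qquad
\gamma(\theta_{kj}(y_k))=\theta_{kj}(y_k)^\eps\qquad(k\in N).
\end{equation}
So on $V$, $\gamma$ multiplies $y_j$ and all $y_k$, $k\in N$, by $\eps$.

For any such $N$, an arbitrary push along $x_j$ is the product of an element
of $\cA$ and a push of this kind. The group $H$ is generated by $\cA$, the
pushes and $H\cap\FSym(R)$. Hence $V_Y$ is $H'$-invariant, and $V_Y=V$.

Suppose $1\ne b\in B$, and let $A$ be a free factor of $F'$ of least rank
containing $b$. Each $A\cap B_N$ is a free factor of $A$ containing $b$, so
$A\le B$. A primitive element of $A$ gives a nonzero vector of $V=V_Y$ fixed
by all flips, which is impossible. The claim is proved.

\smallskip

Define $\alpha(x_i)=y_i$. We now know that $\cA$ acts on $Y$ as it does on
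$F$. If $\eps=-1$ in \eqref{push}, then $\gamma(y_j)=y_ky_j^{-1}y_k^{-1}$
for every $k\in N$, which is absurd. So $\eps=1$ and $\gamma(y_j)=y_j$.
Letting $N$ grow, we find that every $\gamma\in\widehat H$ determines a
unique lift $\widehat\Phi(\gamma)$ of its $\Phi$-image with
$\widehat\Phi(\gamma)\alpha=\alpha\gamma$ on $F$.

It remains to show that $Y=F'$. Let $z\in F'$, and choose a free factor $A$
of finite rank $n$ containing $y_1$ and $z$. Some element of $\cA'\le H'$
maps $\str{y_1,\dots,y_n}$ onto $A$. Since $H'$ preserves $Y$ up to
conjugacy, $cAc^{-1}\le Y$ for some $c\in F'$. The group $Y$ is malnormal,
being an increasing union of free factors. So $c\in Y$, and hence $z\in Y$.
\end{proof}

We turn to the free ends; here the rank may be finite or infinite. Let $L$
be the group of elements of $\widehat S_0$ that fix $F$ pointwise. Each
$s\in L$ has the form $z_e\mapsto s_e^{-1}z_es_e$. This identifies $L$ with
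the group of locally constant, compactly supported functions $E^\circ\to F$.
It is generated by pushes and embeds in $\Map(X)$ as a normal subgroup.

For an end mark $m=az_ea^{-1}$ put $\ev_m(s)=as_ea^{-1}$, so that
$s(m)=\ev_m(s)^{-1}m\ev_m(s)$. Distinct end marks give distinct
epimorphisms $\ev_m:L\to F$. For every proper automorphism $\gamma$,
\begin{equation}\label{ev}
\ev_{\gamma(m)}(\gamma s\gamma^{-1})=\gamma(\ev_m(s)).
\end{equation}

\begin{Lem}\label{Ends}
For every isomorphism $\Psi:L\to L'$ there are a homeomorphism
$h:E^\circ\to E'^\circ$ and isomorphisms $\varphi_e:F\to F'$ such that
$\Psi(s)_{h(e)}=\varphi_e(s_e)$.
\end{Lem}

\begin{proof}
Nontrivial normal subgroups of $F$ have trivial centralizers. So the
centralizer in $L$ of the normal closure of $s$ consists of the functions
that are trivial on the support of $s$. Hence $\Psi$ preserves inclusion
of supports in both directions, and induces an isomorphism of the lattices
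of compact open sets. By Stone duality this comes from a homeomorphism $h$.
Then $s_e=1$ if and only if $\Psi(s)_{h(e)}=1$, which defines $\varphi_e$.
\end{proof}

\begin{Prop}\label{FullRigid}
The isomorphism $\Phi:H\to H'$ is induced by a proper homotopy equivalence.
\end{Prop}

\begin{proof}
By Proposition \ref{Flips} and Lemma \ref{NC} (i), $\Phi$ takes Nielsen
automorphisms and pushes into $S_0'$, and likewise for $\Phi^{-1}$. With
Proposition \ref{Alpha} this gives $\widehat\Phi(L)=L'$. Take $h$ and
$\varphi_e$ from Lemma \ref{Ends}.

Let $f\in\cA$. Conjugation by $f$ preserves supports in $L$, so
$\widehat\Phi(f)$ takes $z_{h(e)}$ to an $F'$-conjugate of itself. By
\eqref{ev}, the automorphisms $\varphi_ef\varphi_e^{-1}$ and
$\alpha f\alpha^{-1}$ agree in $\Out(F')$. The centralizer of $\cA$ in
$\Out(F)$ is trivial, so $\varphi_e$ and $\alpha$ differ by an inner
automorphism. There is thus a unique $F'$-conjugate $m$ of $z_{h(e)}$ with
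$\ev_m\widehat\Phi=\alpha\ev_{z_e}$. Put $\alpha(z_e)=m$.

This extends $\alpha$ to an isomorphism $F^+\to F'^+$ such that
$\ev_{\alpha(m)}\widehat\Phi=\alpha\ev_m$ for all end marks $m$. By
\eqref{ev}, for $\gamma\in\widehat H$ the end marks $\alpha\gamma(m)$ and
$\widehat\Phi(\gamma)\alpha(m)$ have the same evaluation map. Therefore
$$
\widehat\Phi(\gamma)=\alpha\gamma\alpha^{-1}\quad\text{on }F'^+.
$$

We check that $\alpha$ is proper. Let $K'$ be a block whose set $J$ of loops
has at least three elements. Let $\Sigma$ be the finite set consisting of the
$\rho_{jk}$ with $j,k\in J$, and of the pushes $P(C,k)$, where $C$ is a piece
of $K'$ or a point of $J$, and $k\in J\setminus C$.

Suppose $\Sigma$ fixes the conjugacy class of a nontrivial cyclic word $w$.
If $w$ has letters both inside and outside one of these sets $C$, then
$P(C,k)^n$ replaces each syllable $q$ outside $C$ by $x_k^{-n}qx_k^n$. The
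length stays bounded only if $q\in\str{x_k}$. This cannot hold for two
values of $k$. So all letters of $w$ belong to one set $C$, and the
$\rho_{jk}$ exclude the case $C=\{j\}$. Thus $w$ lies in a factor of $K'$.

As $\widehat\Phi^{-1}(\Sigma)\subseteq\widehat S_0$, there is a block $K$ on
whose factors all these automorphisms act as conjugations. Let $A$ be a
factor of $K$. Then $\Sigma$ fixes the class of every element of $\alpha(A)$,
so $\alpha(A)$ lies in one conjugate of a factor of $K'$. This conjugate
contains a mark, since $\alpha(A)$ does. A mark that is conjugate into a
factor is $F'$-conjugate into it: this is clear for end marks, and for
elements of $F'$ one applies the retraction $F'^+\to F'$. Distinct conjugates
of a factor intersect trivially, so our conjugate is an $F'$-conjugate.

The same argument applies to $\alpha^{-1}$. Lemma \ref{Dict} completes the
proof.
\end{proof}

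\begin{Th}\label{InfRank}
Let $X$ and $X'$ have infinite rank. Let $G$ be $\PMap_c(X)$ or a subgroup
of finite index in $\Map(X)$ or in $\PMap(X)$, and let $G'$ be such a group
for $X'$. Then every isomorphism $\Phi:G\to G'$ is induced by a proper
homotopy equivalence $X\to X'$, unique up to proper homotopy. In particular,
$$
\Aut(\PMap_c(X))\cong\Aut(\PMap(X))\cong\Map(X),
$$
and $\Map(X)$ is its own abstract commensurator.
\end{Th}

\begin{proof}
By Proposition \ref{Small}, whose conclusion is trivial for $\PMap_c(X)$,
$\Phi$ maps $G\cap S$ onto $G'\cap S'$. These groups are full by Lemma
\ref{NC} (ii). So the restriction of $\Phi$ is induced by some $f$, by
Proposition \ref{FullRigid}. For $g\in G$, the elements $g$ and
$f^{-1}\Phi(g)f$ act in the same way on $S_0$. They are equal because the
centralizer of $S_0$ is trivial, and $f$ is unique for the same reason.
\end{proof}

\section{Graphs of finite rank with infinitely many ends}

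Now let $I$ be finite and $E$ infinite. All ends are free, and $L$ is the
group of all locally constant functions $E\to F$. It is the kernel of
$S_0\to\Out(F)$. If $\gamma$ centralizes $L$, then by \eqref{ev} it fixes
every end $e$, and it acts on $F$ and on $z_e$ as conjugation by one and the
same element. So {\it the centralizer of $L$ in $\Map(X)$ is trivial}.

Nontrivial subnormal subgroups of $F$ are nonabelian, and hence have trivial
centralizers. An automorphism of $F$ fixing such a subgroup pointwise
therefore fixes its normalizer pointwise. By induction it is the identity.

\begin{Prop}\label{FinRank}
Let $X$ and $X'$ have finite rank at least three. Then every isomorphism
$\Phi:\Map(X)\to\Map(X')$ is induced by a proper homotopy equivalence, unique
up to proper homotopy.
\end{Prop}

\begin{proof}
Put $M=L\cap\Phi^{-1}(L')$. Both $L$ and $\Phi^{-1}(L')$ are normal with
trivial centralizers, so each of them meets every nontrivial normal subgroup.
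Hence so does $M$. The center of $M$ is an abelian normal subgroup of $L$,
so it is trivial. It follows that the centralizer of $M$ in $\Map(X)$ is
trivial.

For a nonempty clopen $C\subseteq E$, let $L_C$ be the group of functions
supported in $C$. Then $M\cap L_C\ge[M,L_C]\ne1$. The same holds for
$\Phi(M)$ in $L'$.

Let $s\in L$ have support other than $E$. By Proposition \ref{Small},
$\Phi(s)\in S'$. Suppose that $\Phi(s)$ moves a point $e\in R'$, and let $N$
be the preimage of $\Phi(M)\cap L'_{\{e\}}$. Then $N$ is a nontrivial normal
subgroup of $M$ that commutes with $sNs^{-1}$. Evaluating at a suitable end,
we get two commuting nontrivial subnormal subgroups of $F$, which is
impossible. Thus $\Phi(s)\in S'_0$.

Next, $s$ centralizes $M\cap L_C$, where $C$ is the complement of its
support. So $\Phi(s)$ centralizes a nontrivial subnormal subgroup of $L'$.
Take an end $e$ at which this subgroup is nontrivial, and the representative
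of $\Phi(s)$ that fixes $z_e$. By \eqref{ev} it fixes a nontrivial subnormal
subgroup of $F'$ pointwise, so it is trivial on $F'$. Hence $\Phi(s)\in L'$.
Such elements $s$ generate $L$, and by symmetry $\Phi(L)=L'$.

Take $h$ and $\varphi_e$ from Lemma \ref{Ends}. Applying $\Phi$ to the
constant functions $x_i$, we see that $\varphi_e$ is locally constant in $e$.
Let $f\in\cA=\Aut(F)$. As in the proof of Proposition \ref{FullRigid}, the
class of $\varphi_ef\varphi_e^{-1}$ in $\Out(F')$ is the one induced by
$\Phi(f)$, for every $e$. In rank at least three $\Out(F)$ has trivial center
\cite{BV}. So all the $\varphi_e$ differ by inner automorphisms.

Choose an isomorphism $\alpha:F\to F'$ and a locally constant $c:E\to F'$ with
$\alpha(a)=c_e\varphi_e(a)c_e^{-1}$ for all $a\in F$. Put
$\alpha(z_e)=c_ez_{h(e)}c_e^{-1}$. Then $\alpha$ is a proper isomorphism, and
conjugation by $\alpha$ agrees with $\Phi$ on $L$. Since the centralizer of
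$L$ is trivial, it agrees with $\Phi$ everywhere, and its class is unique.
\end{proof}

\begin{Rem}
The proposition fails in rank two. There $\Map(X)$ acts faithfully on $L$, by
the automorphisms that compose a homeomorphism of $E$ with a locally constant
function $E\to\Aut(F)$ having constant image in $\Out(F)$. Inversion of both
generators is central in $\Out(F)$. Applying it over a proper nonempty clopen
set, and the identity elsewhere, gives an automorphism of $L$ that normalizes
$\Map(X)$ but does not lie in it. So $\Map(X)$ has an outer automorphism.
\end{Rem}

\begin{Th}\label{Main}
Let $X$ and $X'$ be connected locally finite graphs of infinite type and of
rank at least three. Then every isomorphism $\Map(X)\to\Map(X')$ is induced by
a proper homotopy equivalence $X\to X'$, unique up to proper homotopy. In
particular, the group $\Map(X)$ is complete, and it determines the proper
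homotopy type of $X$ among such graphs.
\end{Th}

\begin{proof}
The isomorphism takes $S$ onto $S'$ by Proposition \ref{Small}. By Proposition
\ref{Flips}, the two ranks are both infinite or both finite. Apply Theorem
\ref{InfRank} or Proposition \ref{FinRank}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Y. Algom-Kfir and M. Bestvina, {\it Groups of proper homotopy
equivalences of graphs and Nielsen realization}, arXiv:2109.06908.

\bibitem{ADMQ} R. Ayala, E. Dom\'\i nguez, A. M\'arquez and A. Quintero,
{\it Proper homotopy classification of graphs}, Bull. London Math. Soc.
{\bf 22} (1990), 417--421.

\bibitem{BDR} J. Bavard, S. Dowdall and K. Rafi, {\it Isomorphisms between big
mapping class groups}, Int. Math. Res. Not. (2020), no. 10, 3084--3099.

\bibitem{BV} M. R. Bridson and K. Vogtmann, {\it Automorphisms of automorphism
groups of free groups}, J. Algebra {\bf 229} (2000), 785--792.

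\bibitem{DM} J. D. Dixon and B. Mortimer, {\it Permutation Groups}, Springer,
New York, 1996.

\bibitem{DHK} G. Domat, H. Hoganson and S. Kwak, {\it Generating sets and
algebraic properties of pure mapping class groups of infinite graphs},
arXiv:2309.07885.

\bibitem{DF} J. L. Dyer and E. Formanek, {\it The automorphism group of a free
group is complete}, J. London Math. Soc. (2) {\bf 11} (1975), 181--190.

\bibitem{HKRSU} T. Hill, M. C. Kopreski, R. Rechkin, G. Shaji and B. Udall,
{\it Automorphisms of the sphere complex of an infinite graph},
arXiv:2410.06531.

\bibitem{Kh} D. G. Khramtsov, {\it Completeness of groups of outer
automorphisms of free groups} (Russian), in: Group-theoretic Investigations,
Sverdlovsk, 1990, 128--143.

\bibitem{To} V. Tolstykh, {\it Small conjugacy classes in the automorphism
groups of relatively free groups}, arXiv:1003.4762.

\end{thebibliography}

\end{document}
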